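\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\def\R{\mathbb{R}}
\def\e{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Log}{Log}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{The number of dominant traits in a population\\ subject to horizontal gene transfer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many traits coexist when horizontal gene transfer works against selection? G\'arriz, L\'eculier and Mirrahimi described the equilibria with one or two dominant traits. They conjectured that further traits appear one at a time, at thresholds $\mu_1<\mu_2<\cdots$ of the ratio between transfer and selection.

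We prove this conjecture, together with uniqueness of the equilibrium, for all analytic transfer kernels with a totally positive derivative, in the sense made precise below. This covers their main example, the hyperbolic tangent, for which we also prove that $\mu_m\sim\pi^2m/3$. Under the original assumptions alone we show that the conjecture is false: the number of traits can decrease, even for an analytic kernel. We finally determine the transfer rate above which steady states with small mutations cease to exist.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Model and biological motivations}

A plasmid can spread through a bacterial population by contact while slowing the reproduction of the cells that carry it. Transfer and selection then push the population in opposite directions. In \cite{GLM} the resulting equilibria are modeled, in dimensionless form, by
\begin{equation}\label{eq:main}
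-\e^2n_\e''=(1-gz^2-\rho_\e)\,n_\e+\frac{\tau}{\rho_\e}\,n_\e\,(H*n_\e),\qquad n_\e>0,\qquad \rho_\e=\int_\R n_\e\,dz<\infty .
\end{equation}
The unknown $n_\e(z)$ is the density of individuals with trait $z\in\R$. The positive parameters $\e$, $g$ and $\tau$ measure mutation, selection and transfer, and $H(z-y)$ is the net flux from trait $y$ to trait $z$. As $\e\to0$ the density concentrates on a set of dominant traits. We study how this set depends on
\[
\mu:=\frac{\tau}{2g}.
\]

\subsection{State of the art}

It is proved in \cite{GLM}\footnote{We quote statements and numbering from the arXiv version of January 2023.} that, for $\tau<1$ and small $\e$, problem \eqref{eq:main} has solutions, and that these converge along subsequences to evolutionary stable strategies (ESS). Theorem 1.6 of that paper identifies the range $\mu\le\mu_1$ of the monomorphic ESS and, under an additional hypothesis on $H$, the range $\mu_1<\mu\le\mu_2$ of the dimorphic one. It does not exclude other ESS for the same parameters. Three traits are treated numerically, and the following is proposed for all kernels satisfying \eqref{H1} below.

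\medskip
\noindent\textbf{Conjecture} (\cite[Conjecture 1]{GLM})\textbf{.} \emph{For some strictly increasing sequence $(\mu_m)$ and some $\tau_\mu>0$ determined by $H$ and $\mu$, an $m$-morphic ESS exists exactly when $\mu_{m-1}<\mu\le\mu_m$ and $\tau<\tau_\mu$.}
\medskip

Since then, the time-dependent problem has been analyzed in the monomorphic range \cite{GM}, and steady states have been constructed for a model with jump mutations \cite{DB}. We know of no rigorous description of the equilibria beyond two traits.

Related questions arise in game theory. An ESS is an optimal strategy of a zero-sum game which is equivalent to a tournament \cite{LR}, or difference-form contest \cite{Hi}, with quadratic cost. Karlin \cite{Ka57} used total positivity to obtain uniqueness and finite support in games with bell-shaped payoff. For the logistic contest with \emph{linear} cost and nonnegative efforts, Ewerhart and Sun \cite{ES} computed the equilibrium explicitly, and Ewerhart \cite{Ew} studied the Hirshleifer contest by variation-diminishing arguments. With a quadratic cost we have no explicit formula, and the difficulty is to prove that the number of atoms never decreases.

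\subsection{Assumptions}

The hypothesis of \cite{GLM} on the kernel is
\begin{equation}\label{H1}\tag{H1}
\begin{aligned}
&H\in C^3(\R)\text{ is odd and increasing},\quad H(+\infty)=H'(0)=1,\quad H''<0\text{ on }(0,\infty),\\
&H'''\le0\text{ on }[0,z_H]\text{ and }H'''>0\text{ on }(z_H,\infty)\text{ for some }z_H>0.
\end{aligned}
\end{equation}
Our main theorem also requires that $H'(z-y)$ be extended totally positive \cite{Ka68}, in the following form.

\medskip
\noindent\textbf{(TP)} $H$ is real analytic and $H'$ is a Schwartz function. For all distinct $y_1,\dots,y_r$ and all positive integers $n_1,\dots,n_r$ with sum $N$, every function
\begin{equation}\label{eq:comb}
z\mapsto\sum_{j=1}^r\sum_{i=1}^{n_j}c_{ij}H^{(i)}(z-y_j),\qquad (c_{ij})\neq0,
\end{equation}
has at most $N-1$ real zeros.
\medskip

Zeros are counted with multiplicity in (TP) and throughout Sections \ref{sec:tp} and \ref{sec:tanh}. Both assumptions hold for
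\[
H(z)=\tanh z\qquad\text{and}\qquad H(z)=\operatorname{erf}(\sqrt\pi z/2),
\]
and (TP) holds whenever $H'$ is a positive power of $1/\cosh$, up to scaling (Lemma \ref{lem:examples}).

\subsection{Preliminary tools}

\begin{dfn}[\cite{GLM}]
A nonnegative measure $n$ of mass $\rho\in(0,\infty)$ is an \emph{ESS} if its fitness $F(z)=1-gz^2-\rho+\frac\tau\rho H*n(z)$ is nonpositive on $\R$ and vanishes on $\supp n$. It is \emph{$m$-morphic} if $\supp n$ has $m$ points.
\end{dfn}

It is convenient to separate the shape of $n$ from its size. For a compactly supported nonnegative measure $\nu$ of mass $M>0$, set
\[
c_\nu:=\frac1M\int z^2\,d\nu,\qquad J_\nu(z):=H*\nu(z)-z^2+c_\nu .
\]
Since $H$ is odd, two measures with the same mass satisfy
\begin{equation}\label{eq:skew}
\int J_\nu\,d\tilde\nu+\int J_{\tilde\nu}\,d\nu=0,\qquad\text{and in particular}\qquad\int J_\nu\,d\nu=0 .
\end{equation}
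We call $\nu$ a \emph{profile} if $J_\nu\le0$ on $\R$. By \eqref{eq:skew}, this holds if and only if $H*\nu-z^2$ attains its maximum at every point of $\supp\nu$.

For $\nu=2\mu n/\rho$ we have $F=g(H*\nu-z^2)+1-\rho$. Hence $n$ is an ESS if and only if $\nu$ is a profile of mass $2\mu$ and $\rho=1-gc_\nu$. Consequently the ESS correspond one to one to the profiles $\nu$ of mass $2\mu$ such that
\begin{equation}\label{eq:tau}
\tau<\frac{2\mu}{c_\nu}.
\end{equation}
When the profile of mass $2\mu$ is unique, we denote it by $\nu_\mu$ and put $\tau_\mu:=2\mu/c_{\nu_\mu}$.

\subsection{Main results}

\subsubsection{Totally positive kernels}

\begin{thm}\label{thm:main}
Assume \eqref{H1} and \emph{(TP)}. There is a sequence $0=\mu_0<\mu_1<\mu_2<\cdots$, tending to infinity and depending only on $H$, with the following properties.
\begin{enumerate}
\item For every $\mu>0$ the profile $\nu_\mu$ is unique and $\tau_\mu>1$. An ESS exists if and only if $\tau<\tau_\mu$. It is then unique and equals $(1-\tau/\tau_\mu)\,\nu_\mu/(2\mu)$.
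\item This ESS is $m$-morphic if and only if $\mu_{m-1}<\mu\le\mu_m$.
\end{enumerate}
\end{thm}

The proof shows that $J_{\nu_{\mu_m}}$ has $m+1$ double zeros, two of which may coincide. They are the $m$ dominant traits and a point $z_m^*$, at which the next trait emerges.

\begin{thm}\label{thm:tanh}
Let $H=\tanh$. As $m\to\infty$,
\[
\mu_m=\frac{\pi^2}{3}\,m+O(\sqrt m\,\log m),\qquad z_m^*=\frac12\sqrt{\mu_m}+O(\log m).
\]
\end{thm}

All dominant traits lie in $(0,2\sqrt\mu)$, so new traits appear about a quarter of the way along this interval.

\subsubsection{General kernels}

Under \eqref{H1} alone, the description of the first two regimes needs no additional hypothesis. Here $\mu_1$ is the threshold of \cite{GLM}, recalled in Section \ref{sec:gen}.

\begin{thm}\label{thm:general}
Assume \eqref{H1}.
\begin{enumerate}
\item For every $\mu>0$ there is a profile of mass $2\mu$. Each such profile satisfies \eqref{eq:tau} when $\tau\le1$. Its support lies in $(0,2\sqrt\mu)$ and has at least $\sqrt\mu/2$ points.
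\item There is $\mu_2\in(\mu_1,16]$ such that a profile of mass $2\mu$ with exactly two atoms exists if and only if $\mu_1<\mu\le\mu_2$. For $\mu<\mu_2$ the profile of mass $2\mu$ is unique.
\item If the Fourier transform of $H'$ is nonnegative, the profile is unique for every $\mu$.
\end{enumerate}
\end{thm}

Beyond the dimorphic range, the conjecture can fail in two ways.

\begin{thm}\label{thm:counter}
Let $\tau\le1$.
\begin{enumerate}
\item There are a kernel satisfying \eqref{H1} and a value of $\mu$ for which $m$-morphic ESS exist for every $m\ge3$, as well as an ESS whose support contains an interval.
\item There are a real analytic kernel satisfying \eqref{H1} and values $\mu'<\mu''$ such that every ESS is $4$-morphic when $\mu=\mu'$, and every ESS is $3$-morphic when $\mu=\mu''$.
\end{enumerate}
\end{thm}

\subsubsection{The steady states}

\begin{thm}\label{thm:steady}
Assume \eqref{H1} and that the profile of mass $2\mu$ is unique, as it is under \emph{(TP)}. If $\tau<\tau_\mu$, then \eqref{eq:main} has a solution for all small $\e$, and every family of solutions converges weakly to the ESS as $\e\to0$. If $\tau>\tau_\mu$, then \eqref{eq:main} has no solution for small $\e$.
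\end{thm}

\subsection{Comments and comparison with the previous results}

Theorem \ref{thm:counter} disproves the conjecture in the generality in which it was stated. Theorem \ref{thm:main} proves it, for all $m$, for the kernel used in the simulations of \cite{GLM}, where the values $\mu_2\approx4.04$ and $\mu_3\approx6.32$ were computed. Theorem \ref{thm:steady} replaces the sufficient condition $\tau<1$ by the exact threshold, leaving aside the case $\tau=\tau_\mu$. It also removes the extraction of subsequences.

The second example of \cite{GLM}, a rescaled arctangent, does not satisfy (TP). For that kernel we obtain existence, uniqueness, the first two regimes and the occurrence of every $m$ (Remark \ref{rem:arctan}). We do not know whether its number of traits is monotone in $\mu$.

The zero counting in Section \ref{sec:zeros} is the classical duality argument for Chebyshev systems \cite{KS}. The key step of the paper is Proposition \ref{prp:mono}, a monotonicity property in the spirit of Markov's theorem on zeros of orthogonal polynomials \cite[\S6.12]{Sz}. It implies that, for each $m$, only one profile with $m$ atoms is on the verge of gaining another.

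\subsection{Organization of the article}

Section \ref{sec:general} collects the basic properties of profiles and proves Theorem \ref{thm:general}. Theorems \ref{thm:main} and \ref{thm:tanh} are proved in Sections \ref{sec:tp} and \ref{sec:tanh}. The counterexamples are built in Section \ref{sec:counter}, and Section \ref{sec:steady} returns to equation \eqref{eq:main}.

\section{Existence and first properties of profiles}\label{sec:general}

\subsection{A zero-sum game}

Let $\mathcal H$ be the set of odd nondecreasing $C^2$ functions that are bounded together with their first two derivatives, equipped with the uniform $C^2$ norm. It contains the kernels satisfying \eqref{H1}.

\begin{lem}\label{lem:game}
Let $H\in\mathcal H$ and $M>0$.
\begin{enumerate}
\item[(i)] There is a profile $\nu$ of mass $M$. For any such profile, the zeros of $J_\nu$ lie in $I=[0,M\|H'\|_\infty/2]$.
\item[(ii)] If $\nu,\tilde\nu$ are profiles of mass $M$, then $J_\nu$, $J_{\tilde\nu}$ and $H'*(\nu-\tilde\nu)$ vanish on $\supp\nu\cup\supp\tilde\nu$.
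\item[(iii)] Let $H_i\to H$ in $\mathcal H$ and $M_i\to M$, and let $\nu_i$ be a profile of mass $M_i$ for $H_i$. Along a subsequence, $\nu_i$ converges weakly to a profile $\nu$ of mass $M$ for $H$, and $J_{\nu_i}\to J_\nu$ in $C^2_{\rm loc}$.
\end{enumerate}
\end{lem}

\begin{proof}
For any $\nu$ of mass $M$, the derivative $J_\nu'=H'*\nu-2z$ is positive to the left of $I$ and negative to its right. The game on $I\times I$ with payoff $MH(z-y)-z^2+y^2$ is continuous and antisymmetric, so by the minimax theorem it has value $0$. An optimal strategy $p$ satisfies $J_{Mp}\le0$ on $I$, hence on $\R$. This proves (i).

In (ii), both integrals in \eqref{eq:skew} are nonpositive, so both vanish. Every point of either support is then a maximum point of both $J_\nu$ and $J_{\tilde\nu}$, and we subtract the derivatives. In (iii), the supports lie in a common compact set, and the inequality $J_{\nu_i}\le0$ passes to the limit.
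\end{proof}

We will also use the following computation. Let $\nu=a\delta_{z_1}+b\delta_{z_1-d}$ with $a>0$, $b\ge0$ and $d\neq0$. Then $J_\nu$ and $J_\nu'$ vanish at $z_1$ and at $z_1-d$ if and only if
\begin{equation}\label{eq:two}
\begin{gathered}
2z_1=aH'(0)+bH'(d),\qquad 2d=(a-b)\big(H'(0)-H'(d)\big),\\
d\big(H'(0)+H'(d)\big)=2H(d).
\end{gathered}
\end{equation}
Indeed, the first two equations say that $J_\nu'$ vanishes at both points. The third then says that $J_\nu$ takes the same value at both, and this value is $0$ by \eqref{eq:skew}.

\subsection{The proof of Theorem \ref{thm:general}}\label{sec:gen}

\emph{Part 1.} Existence is Lemma \ref{lem:game}(i). Let $\nu$ be a profile of mass $M=2\mu$. From $J_\nu(0)\le0$ and $|H|<1$ we get $c_\nu<M$, so \eqref{eq:tau} holds for $\tau\le1$. At a zero $z$ of $J_\nu$ we have $2z=H'*\nu(z)>0$ and $z^2=H*\nu(z)+c_\nu<2M$. Thus $0<z<2\sqrt\mu$. An atom at $z$ has mass at most $H'*\nu(z)=2z<4\sqrt\mu$, so the support has at least $\sqrt\mu/2$ points.

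\emph{Part 2.} We use two facts from \cite[Lemma 4.2 and its proof, Theorem 4.3]{GLM}.
\begin{itemize}
\item The equation $d(1+H'(d))=2H(d)$ has a unique positive root $d_1$, and $1-H'(d_1)+d_1H''(d_1)>0$.
\item With $\mu_1:=d_1/(1-H'(d_1))$, the measure $2\mu\delta_\mu$ is a profile if and only if $\mu\le\mu_1$.
\end{itemize}
By \eqref{eq:two} with $b=0$, the function $J$ of this profile has a second zero only when $\mu=\mu_1$, and that zero is $\mu_1-d_1$. In this case $J''(\mu_1)=-2$ and $J''(\mu_1-d_1)=-2-2\mu_1H''(d_1)<0$.

Again by \eqref{eq:two}, a profile with two atoms requires $\mu>\mu_1$ and must be the measure with
\[
d=d_1,\qquad a=\mu+\mu_1,\qquad b=\mu-\mu_1,\qquad 2z_1=a+bH'(d_1).
\]
For this measure and any $\mu\ge\mu_1$,
\[
\Lambda_\mu(s):=J(z_1+s)=aH(s)+b\big(H(s+d_1)-H(d_1)\big)-2z_1s-s^2
\]
is \emph{affine} in $\mu$. Hence $\{\mu\ge\mu_1:\Lambda_\mu\le0\}$ is a closed interval $[\mu_1,\mu_2]$, and $\mu_2\le16$ by Part 1. Every $\Lambda_\mu$ vanishes with its derivative at $0$ and $-d_1$. These points are the only zeros of $\Lambda_{\mu_1}$ and are nondegenerate maxima, so $\mu_2>\mu_1$.

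For $\mu_1\le\mu<\mu_2$, the function $\Lambda_\mu$ is a convex combination of $\Lambda_{\mu_1}$ and $\Lambda_{\mu_2}$ with positive weight on the former. It therefore has only two zeros. For $\mu<\mu_1$ the function $J$ has only one. Since $0<H'(d_1)<H'(0)$, Lemma \ref{lem:game}(ii) gives uniqueness in both cases.

\emph{Part 3.} If $\eta$ is the difference of two profiles, Lemma \ref{lem:game}(ii) gives $\int H'*\eta\,d\eta=0$, that is, $\int\widehat{H'}|\hat\eta|^2=0$. As $\widehat{H'}>0$ near $0$, the entire function $\hat\eta$ vanishes near $0$. Hence $\eta=0$. \qed

\section{Totally positive kernels}\label{sec:tp}

We recall two rules from \cite[Part V, Chapter 1]{PS}. A nonzero exponential polynomial $\sum_jP_j(s)e^{\lambda_js}$, with distinct real $\lambda_j$ and $\deg P_j<n_j$, has at most $\sum n_j-1$ real zeros. A Laplace transform $\int e^{-sx}\varphi(s)\,ds$ of a nonzero continuous function has no more real zeros, in its open interval of convergence, than $\varphi$ has changes of sign (Laguerre's rule).

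\begin{lem}\label{lem:examples}
Assumption \emph{(TP)} holds if $H'$ is a Gaussian, or if $H'=\cosh^{-\alpha}$ with $\alpha>0$.
\end{lem}

\begin{proof}
In the first case \eqref{eq:comb} is a Gaussian times an exponential polynomial. In the second, with $x=e^{2z}$ and $w=e^{2y}$,
\[
H'(z-y)=\frac{2^\alpha (xw)^{\alpha/2}}{(x+w)^\alpha}=\frac{2^\alpha x^{\alpha/2}}{\Gamma(\alpha)}\int_0^\infty e^{-sx}s^{\alpha-1}\,w^{\alpha/2}e^{-sw}\,ds .
\]
The $i$-th derivative of $w^{\alpha/2}e^{-sw}$ with respect to $y$ is $e^{-sw}$ times a polynomial in $s$ of exact degree $i$. So \eqref{eq:comb} is $x^{\alpha/2}$ times the Laplace transform of a function with at most $N-1$ changes of sign.
\end{proof}

In the rest of this section we assume \eqref{H1} and (TP). Note that $H'*\ell=2\ell$ for every affine function $\ell$.

\subsection{Counting zeros}\label{sec:zeros}

\begin{lem}\label{lem:dual}
Let $\sigma=\ell(y)\,dy+\sum_j(\alpha_j\delta_{\zeta_j}+\beta_j\delta'_{\zeta_j})$, where $\ell$ is affine and the sum is finite. Suppose that $H'*\sigma$ has at least $N$ real zeros. Let $q$ be a real polynomial of degree $N-1$ with only real roots. Then there is a Schwartz function $\psi$ such that $\langle\sigma,\psi\rangle=0$ and $\psi/q$ is continuous and positive on $\R$.
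\end{lem}

\begin{proof}
Choose distinct zeros $x_j$ of $H'*\sigma$, of multiplicities at least $n_j$, with $\sum n_j=N$. Then $\sigma$ annihilates the $N$ functions $y\mapsto H^{(i)}(y-x_j)$, $1\le i\le n_j$. Some nontrivial combination $\psi$ of them vanishes at the $N-1$ roots of $q$. By (TP) it has no further zero, so $\psi/q$ has a strict sign, which we may take positive.
\end{proof}

\begin{lem}\label{lem:zeros}
Let $\zeta_1,\dots,\zeta_m$ be distinct, let $P$ be a polynomial of degree $k\le2$ (with $k=0$ if $P=0$), and let
\[
f(z)=\sum_{j=1}^m\big(\alpha_jH(z-\zeta_j)+\beta_jH'(z-\zeta_j)\big)+P(z).
\]
Unless $P$ and all the $\alpha_j,\beta_j$ vanish, $f$ has at most $2m+k$ real zeros.
\end{lem}

\begin{proof}
For $k=0$, either $f$ is a nonzero constant, or $f'$ has at most $2m-1$ zeros by (TP). For $k\ge1$, write $f'=H'*\sigma$ with $\sigma$ as in Lemma \ref{lem:dual} and $\ell=P'/2$. If $f'$ had $2m+k$ zeros, that lemma with $q=\ell\prod_j(y-\zeta_j)^2$ would give $0=\langle\sigma,\psi\rangle=\int\ell\psi\,dy>0$. We conclude by Rolle's theorem.
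\end{proof}

\subsection{From the zeros to the atoms}

At a profile, every atom is a double zero of $J$. The idea is to drop this constraint: we prescribe the zeros freely and regard the atoms as functions of them.

Fix $m\ge1$. For $\theta=(a,\zeta,t,c)$ with $a_1,\dots,a_m>0$, $\zeta_1<\dots<\zeta_m$ and $t,c\in\R$, put
\[
\nu^\theta=\sum_{j=1}^ma_j\delta_{\zeta_j},\qquad J^\theta(z)=H*\nu^\theta(z)-(z-t)^2+c .
\]
For $X=(x_0,\dots,x_m)\in\R^{m+1}$, with repetitions allowed, put $\Pi_X(z)=\prod_i(z-x_i)^2$. We say that $\theta$ \emph{solves} $X$ if $J^\theta$ vanishes at the $2m+2$ roots of $\Pi_X$. By Lemma \ref{lem:zeros} it then has no other zero, so that
\begin{equation}\label{eq:factor}
J^\theta=-\Pi_XE,\qquad E\text{ smooth and positive}.
\end{equation}

\begin{prp}\label{prp:mono}
Suppose that some $X\in\R^{m+1}$ has a solution. Then every $X$ has exactly one solution $\theta(X)$, which depends smoothly on $X$. Moreover,
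\[
\frac{\partial\zeta_j}{\partial x_i}>0\qquad\text{and}\qquad\sum_{i=0}^m\frac{\partial\zeta_j}{\partial x_i}=1\qquad(0\le i\le m,\ 1\le j\le m),
\]
and $t(X+s\mathbf 1)=t(X)+s$, where $\mathbf 1=(1,\dots,1)$.
\end{prp}

\begin{proof}
\emph{Step 1: uniqueness.} Let $\theta$ and $\tilde\theta$ solve $X$, with $t\ge\tilde t$. The derivative of $J^\theta-J^{\tilde\theta}$ has at least $2m+1$ zeros, and it equals $H'*\sigma$ with $\sigma=\nu^\theta-\nu^{\tilde\theta}+(t-\tilde t)\,dy$. Lemma \ref{lem:dual} with $q=\prod_j(y-\tilde\zeta_j)^2$ gives
\[
\int\psi\,d\nu^\theta+(t-\tilde t)\int\psi\,dy=0 .
\]
Here $\psi\ge0$ vanishes only at the $\tilde\zeta_j$. Hence $t=\tilde t$ and $\zeta=\tilde\zeta$. Lemma \ref{lem:zeros}, applied to $J^\theta-J^{\tilde\theta}$, now gives $\theta=\tilde\theta$.

\emph{Step 2: every solution satisfies $\zeta_1>t$.} We have $(J^\theta)'=H'*\big(\nu^\theta-(y-t)\,dy\big)$, and this function has at least $2m$ zeros. Lemma \ref{lem:dual} with $q=(y-t)\prod_{j\ge2}(y-\zeta_j)^2$ gives $a_1\psi(\zeta_1)=\int(y-t)\psi\,dy>0$. Hence $q(\zeta_1)>0$.

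\emph{Step 3: local existence.} Let $(u_0,\dots,u_{2m+1})=(x_0,x_0,\dots,x_m,x_m)$. Then $\theta$ solves $X$ if and only if the divided differences $J^\theta[u_0,\dots,u_k]$ vanish for $0\le k\le2m+1$. These are $2m+2$ equations, smooth in $(\theta,X)$, for $2m+2$ unknowns. A variation $\dot\theta$ changes $J^\theta$ by
\begin{equation}\label{eq:var}
D(z)=\sum_{j}\big(\dot a_jH(z-\zeta_j)-a_j\dot\zeta_jH'(z-\zeta_j)\big)+2\dot t\,(z-t)+\dot c .
\end{equation}
If $\dot\theta$ is in the kernel of the linearized system, then $D$ has $2m+2$ zeros, and $\dot\theta=0$ by Lemma \ref{lem:zeros}. By the implicit function theorem, the set $\Omega$ of those $X$ that have a solution is open, and $\theta$ is smooth on $\Omega$. The function $E=-J^{\theta(X)}[u_0,\dots,u_{2m+1},z]$ of \eqref{eq:factor} is smooth in $(z,X)$.

Translating $X$ by $s\mathbf1$ translates $t$ and every $\zeta_j$ by $s$. So the partial derivatives of each of these functions add up to $1$.

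\emph{Step 4: monotonicity.} Let the dot denote $\partial/\partial x_i$, and let $D$ be given by \eqref{eq:var}. Differentiating \eqref{eq:factor},
\[
D(z)=\frac{\Pi_X(z)}{z-x_i}\Big(2E-(z-x_i)\,\partial_{x_i}E\Big).
\]
The bracket is positive at $z=x_i$, so $D\not\equiv0$. The polynomial factor has $2m+1$ roots. Lemma \ref{lem:zeros} therefore shows that $\dot t\ne0$ and that the bracket never vanishes. Thus $D>0$ near $+\infty$, which forces $\dot t>0$.

Fix $j$ and set $\beta=\dot t/(\zeta_j-t)$, which is positive by Step 2. The function $D+\beta J^\theta$ vanishes at the same $2m+1$ roots, so its derivative has at least $2m$ zeros. By the choice of $\beta$, this derivative is $H'*\sigma$ with
\[
\sigma=\sum_k\big((\dot a_k+\beta a_k)\delta_{\zeta_k}-a_k\dot\zeta_k\,\delta'_{\zeta_k}\big)-\beta\,(y-\zeta_j)\,dy .
\]
Lemma \ref{lem:dual} with $q=(y-\zeta_j)\prod_{k\ne j}(y-\zeta_k)^2$ gives
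\[
a_j\,\dot\zeta_j\,\psi'(\zeta_j)=\beta\int(y-\zeta_j)\,\psi\,dy>0 .
\]
Since $\psi'(\zeta_j)>0$, we obtain $\dot\zeta_j>0$.

\emph{Step 5: global existence.} Consider a segment $[X,\bar X)\subset\Omega$. The partial derivatives of $t$ and of the $\zeta_j$ lie in $(0,1)$, so these functions stay bounded on it. The relation $\sum_ja_jH'(x_0-\zeta_j)=2(x_0-t)$ then bounds the $a_j$, and $J^\theta(x_0)=0$ bounds $c$. Along a sequence tending to $\bar X$, the functions $J^\theta$ thus converge to a function of the same form that vanishes at the $2m+2$ roots of $\Pi_{\bar X}$. By Lemma \ref{lem:zeros}, the limit measure cannot have fewer than $m$ atoms. Hence $\bar X\in\Omega$. As $\Omega$ is open and nonempty, $\Omega=\R^{m+1}$.
\end{proof}

Call a profile with $m$ atoms \emph{critical} if $J_\nu$ has $2m+2$ real zeros.

\begin{prp}\label{prp:critical}
For each $m\geq1$ there is at most one critical profile with $m$ atoms, among the profiles of all masses.
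\end{prp}

\begin{proof}
Let $\nu$ be critical, with atoms $x_1<\dots<x_m$. Since $J_\nu\le0$, its zeros have even multiplicity. They are therefore the roots of $\Pi_X$, where $X=(x_0,x_1,\dots,x_m)$ for some $x_0$. Thus $\nu=\nu^{\theta(X)}$ and
\[
\zeta_j(X)=x_j\quad(1\le j\le m),\qquad t(X)=0 .
\]
Let $\tilde X$ correspond to another critical profile, and put $h=\tilde X-X$. Integrating Proposition \ref{prp:mono} along $[X,\tilde X]$ gives
\[
h_j=\sum_{i=0}^mp_{ji}h_i\quad(1\le j\le m),\qquad p_{ji}>0,\qquad\sum_{i=0}^mp_{ji}=1 .
\]
If the $h_i$ were not all equal, each of $h_1,\dots,h_m$ would lie strictly between $\min_ih_i$ and $\max_ih_i$. Then $h_0$ would be both the minimum and the maximum, which is absurd. So $h=s\mathbf1$, and $0=t(\tilde X)=t(X)+s=s$. Hence $\tilde X=X$ and the two profiles coincide.
\end{proof}

\subsection{The proof of Theorem \ref{thm:main}}\label{sec:proofmain}

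For any profile, $J_\nu$ is analytic and tends to $-\infty$, so $\supp\nu$ is finite. If two profiles have the same mass and the union of their supports has $N$ points, then $H'*(\nu-\tilde\nu)$ vanishes at these $N$ points by Lemma \ref{lem:game}(ii). By (TP), $\nu=\tilde\nu$. Together with \eqref{eq:tau} and Theorem \ref{thm:general}, this proves the first statement.

Let $\mathcal N(\mu)$ be the number of atoms of $\nu_\mu$, and let $Z(\mu)$ be the number of real zeros of $J_{\nu_\mu}$. By Lemma \ref{lem:zeros},
\begin{equation}\label{eq:NZ}
2\mathcal N(\mu)\le Z(\mu)\le2\mathcal N(\mu)+2 .
\end{equation}
By uniqueness and Lemma \ref{lem:game}(iii), $\nu_\mu$ is weakly continuous in $\mu$. Hence $J_{\nu_\mu}$ is continuous in $\mu$ with all its $z$-derivatives, locally uniformly in $z$. Its zeros lie in $[0,\mu]$. It follows that $\mathcal N$ is lower semicontinuous and, by Rolle's theorem, that $Z$ is upper semicontinuous.

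The set $A_m=\{\mu>0:\mathcal N(\mu)\le m\}$ is therefore closed in $(0,\infty)$. It contains $(0,\mu_1]$, and it is bounded by Theorem \ref{thm:general}. Let $\bar\mu>0$ be a boundary point of $A_m$. It is a limit of points at which $Z\ge2\mathcal N\ge2m+2$, so
\[
2m+2\le Z(\bar\mu)\le2\mathcal N(\bar\mu)+2\le2m+2 .
\]
Thus $\nu_{\bar\mu}$ is a critical profile with exactly $m$ atoms. By Proposition \ref{prp:critical}, $A_m$ has only one boundary point, and so $A_m=(0,\mu_m]$ for some $\mu_m$. Since $\mathcal N(\mu_m)=m$, we have $\mu_m>\mu_{m-1}$. Since $\mathcal N$ is finite everywhere, $\mu_m\to\infty$. Finally, $\mathcal N(\mu)=m$ if and only if $\mu\in A_m\setminus A_{m-1}=(\mu_{m-1},\mu_m]$. \qed

\medskip
We define $z_m^*$ to be the point $x_0$ associated with the critical profile $\nu_{\mu_m}$.

\begin{rem}\label{rem:arctan}
Let $H(z)=\frac2\pi\arctan\frac{\pi z}2$. The profile is unique by Theorem \ref{thm:general}, and finitely supported by analyticity. The derivative $J_\nu'$ is a rational function whose numerator has degree $2\mathcal N+1$, so \eqref{eq:NZ} holds. The argument above then gives $\mathcal N(\max A_m)=m$ for every $m$. Only Proposition \ref{prp:critical} is missing for this kernel.
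\end{rem}

\section{The thresholds for the hyperbolic tangent}\label{sec:tanh}

Let $H=\tanh$, $\nu=\nu_{\mu_m}$, $J=J_\nu$ and $z^*=z_m^*$, and let $z_1,\dots,z_m$ be the atoms of $\nu$. Put $L=2\sqrt{\mu_m}$, so that $\nu$ has mass $M=L^2/2$. By Section \ref{sec:gen}, $c_\nu<M$ and the points $z^*,z_j$ lie in $(0,L)$. All constants below are independent of $m$.

The function $J$ is meromorphic, with simple poles at $z_j+i\pi/2+i\pi\mathbb Z$, and $J(z)+z^2$ is $i\pi$-periodic. We will compute $m$ and $z^*$ by the residue theorem.

\subsection{Estimates on the real line}

\begin{lem}\label{lem:real}
We have
\begin{enumerate}
\item[(i)] $|J(y)|\ge y^2$ for $y\le0$, and $y^2-L^2\le|J(y)|\le y^2+L^2$ for all $y\in\R$;
\item[(ii)] $|J|\le1/2$ on $[0,z^*]$;
\item[(iii)] $\int_0^Ly\,|J(y)|\,dy\le CL^2$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) follows from $J\le0$, $J'(y)\ge-2y$ and $|H*\nu+c_\nu|\le2M$.

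(ii) Let $B(z)=\prod_j\tanh(z-z_j)$ and $G=J/B^2$. Then $G$ is holomorphic near the strip $|\Im z|\le\pi/2$, grows at most quadratically in it, and vanishes at $z^*$. Since $B(s\pm i\pi/2)=1/B(s)$,
\[
G(s-i\pi/2)-G(s+i\pi/2)=2\pi i\,sB(s)^2\qquad(s\in\R).
\]
For real $y$, integrate $G(z)\big(\coth(z-y)-\coth(z-z^*)\big)$ along the boundary of the strip. This gives
\[
G(y)=\int_\R sB(s)^2\big(\tanh(s-y)-\tanh(s-z^*)\big)\,ds .
\]
For $0\le y\le z^*$ the bracket lies between $0$ and $2e^{2s}$. As $B^2\le1$ on $\R$, we get $G(y)\ge-\int_{-\infty}^02|s|e^{2s}ds=-1/2$. Hence $-1/2\le J(y)\le0$.

(iii) The measure $\tilde\nu=y\mathbf 1_{[0,L]}(y)\,dy$ has mass $M$, and $c_{\tilde\nu}=M$. For $z\in[0,L]$ we have $\operatorname{sgn}*\,\tilde\nu(z)=z^2-M$. With $\omega=\operatorname{sgn}-\tanh$, it follows that
\[
J_{\tilde\nu}(z)=\int_0^L\omega(y-z)\,y\,dy\le\int_\R\omega(y-z)\,y\,dy=\int_\R s\,\omega(s)\,ds=:C,
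\]
because the integrand is nonnegative outside $[0,L]$. By \eqref{eq:skew}, $\int|J|\,d\tilde\nu=\int J_{\tilde\nu}\,d\nu\le CM$.
\end{proof}

\subsection{The proof of Theorem \ref{thm:tanh}}

Let $m$ be large and let $Q$ be the rectangle $|\Re z|\le2L$, $|\Im z|\le\pi$. On its vertical sides, $|\tanh(z-z_j)|\le\coth L$ and $|\cosh(z-z_j)|\ge\sinh L$. So on these sides
\begin{equation}\label{eq:sides}
\Re(-J)\ge L^2,\qquad J'/J=O(1/L).
\end{equation}
On the upper side, periodicity gives
\[
-J(y+i\pi)=w(y):=|J(y)|-\pi^2+2\pi iy,
\]
and on the lower side $-J(y-i\pi)=\overline{w(y)}$. By Lemma \ref{lem:real}(ii), $w(0)<0$. Thus $-J(\partial Q)$ avoids $0$ and crosses the negative axis exactly twice, both times counterclockwise. As $J$ has $2m$ poles in $Q$, it has exactly $2m+2$ zeros there. These are the double zeros $z^*,z_1,\dots,z_m$.

For a real polynomial $\Psi$, the residue theorem now reads
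\[
\frac1{2\pi i}\oint_{\partial Q}\Psi\,\frac{J'}J\,dz=2\Psi(z^*)+\sum_{j=1}^m\Big(2\Psi(z_j)-\Psi(z_j+\tfrac{i\pi}2)-\Psi(z_j-\tfrac{i\pi}2)\Big).
\]
The right-hand side equals $2z^*$ for $\Psi=z$, and $2(z^*)^2+\pi^2m/2$ for $\Psi=z^2$.

Take $\Psi=z^k$ with $k\in\{1,2\}$. By \eqref{eq:sides}, the vertical sides contribute $O(L^{k-1})$. The horizontal sides contribute
\[
-\frac1\pi\Im\int_{-2L}^{2L}\Psi(y+i\pi)\frac{w'}{w}\,dy=\frac1\pi\Im\int_{-2L}^{2L}\Psi'(y+i\pi)\Log w\,dy+O(L^{k-1}\log L).
\]
Here we integrated by parts with the principal logarithm $\Log w=\log|w|+i\vartheta$. Its jump at $y=0$ contributes $O(1)$. At $y=\pm2L$ we used $\vartheta=O(1/L)$ and $\log|w|=O(\log L)$.

Since $2\pi|y|\le|w|\le CL^2$, the integral of $\log|w|$ is $O(L\log L)$. Setting
\[
\mathcal E:=\log L+\int_{-2L}^{2L}\Big|\vartheta-\frac\pi2\mathbf1_{[0,L]}\Big|\,dy,
\]
we arrive at
\begin{equation}\label{eq:trace}
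2z^*=\frac L2+O(\mathcal E),\qquad 2(z^*)^2+\frac{\pi^2}2m=\frac{L^2}2+O(L\mathcal E).
\end{equation}

It remains to bound $\mathcal E$. By Lemma \ref{lem:real}(i), $|\vartheta(y)|\le C/(1+\operatorname{dist}(y,[0,L]))$ outside $[0,L]$. On $(0,L]$ we have $|\vartheta-\pi/2|\le\min\{\pi/2,\,|\Re w|/(2\pi y)\}$. Hence
\[
\mathcal E\le C\log L+\int_0^L\min\Big\{2,\frac{|J(y)|}y\Big\}\,dy .
\]
Splitting the integral at $L^{2/3}$ and using Lemma \ref{lem:real}(iii) gives $\mathcal E=O(L^{2/3})$. By \eqref{eq:trace}, $z^*\ge L/5$ for large $m$. We now split the integral at $z^*$ instead. The part over $[0,z^*]$ is $O(\log L)$ by Lemma \ref{lem:real}(ii), and the remainder is $O(1)$ by Lemma \ref{lem:real}(iii). So $\mathcal E=O(\log L)$, and \eqref{eq:trace} yields
\[
z^*=\frac L4+O(\log L),\qquad m=\frac{3L^2}{4\pi^2}+O(L\log L).
\]
Since $L^2=4\mu_m$, the theorem follows. \qed

\section{Kernels for which the conjecture fails}\label{sec:counter}

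Call $H$ \emph{admissible} if $\lambda H(\kappa\,\cdot)$ satisfies \eqref{H1} for some $\lambda,\kappa>0$. Such a rescaling dilates the profiles and multiplies all their masses by the same constant. By Theorem \ref{thm:general}, every profile of the rescaled kernel gives an ESS when $\tau\le1$. It is therefore enough to construct admissible kernels with suitable profiles.

Let $k$ be even, with $\int e^{|z|}|k|<\infty$ and $\int_0^\infty k=0$. We denote by $H_k$ the odd function with $H_k''(z)=\int_0^zk$ and $H_k'(\infty)=0$. It depends continuously on $k$, from this weighted $L^1$ norm to the uniform $C^2$ norm. If $k$ is continuous, negative on $[0,1)$ and positive on $(1,\infty)$, then $H_k$ is admissible.

Given such a $k$ and a compactly supported probability measure $p$, set
\[
f=H_k*p+4H_k(\cdot-3),\qquad j(r)=f(r)-f(0)-f'(0)r-\tfrac12f''(0)r^2 .
\]
Thus $j'''=k*p+4k(\cdot-3)$, and $j,j',j''$ vanish at $0$. Suppose that $f''(0)>0$, and put $\lambda=2/f''(0)$ and $x=\lambda f'(0)/2$. Let $\nu[k,p]$ be the translate by $x$ of $\lambda(p+4\delta_3)$. Then
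\[
H_k*\nu[k,p](x+r)-(x+r)^2=\lambda j(r)+\text{constant}.
\]
Hence $\nu[k,p]$ is a profile, of mass $5\lambda$, as soon as $j\le0$ and $j=0$ on $\supp p\cup\{3\}$.

We say that a pair $(H,M)$ is \emph{of type $m$} if, for every profile $\nu$ of mass $M$, the support has $m$ points, these are the only zeros of $J_\nu$, and $J_\nu''<0$ at each of them. By Lemma \ref{lem:game}(iii), this property is stable under small perturbations of $H$ in $\mathcal H$. Indeed, near each atom of a limit profile, the approximating profiles have at least one point of support, while their functions $J$ have at most one zero. Elsewhere these functions are negative.

\subsection{A limiting kernel}

Let $k_0$ be the even function with values
\[
-14,\quad7,\quad1,\quad6\qquad\text{on}\qquad(0,1),\quad(1,2),\quad(2,3),\quad(3,4),
\]
and equal to $0$ on $(4,\infty)$. The kernel $H_0:=H_{k_0}$ belongs to $\mathcal H$. Its second derivative is piecewise linear, with values $0,-14,-7,-6,0$ at $0,1,2,3,4$. In particular $H_0'(0)-H_0'(3)=24$.

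For $p=\delta_0$ we have $f''(0)=24$ and $\lambda=1/12$. Write $j_0$ and $x_0$ for the corresponding $j$ and $x$. On $(0,1)$, $(1,2)$ and $(2,3)$, the function $j_0'''$ equals $-10$, $35$ and $-55$. Integrating, we find
\[
\begin{array}{c|cccc}
r&0&1&2&3\\\hline
j_0''&0&-10&25&-30\\
j_0'&0&-5&5/2&0\\
j_0&0&-5/3&-35/6&0
\end{array}
\]
The derivative $j_0'$ is negative on $(0,1]$, convex on $[1,2]$ and positive on $[2,3)$. So it changes sign once in $(0,3)$, and $j_0<0$ there. For $r>3$ we have $j_0''\le-24$. For $r<0$ we have $j_0'''\ge0$, with $j_0'''=10$ on $(-1,0)$. Thus $j_0<0$ outside $\{0,3\}$.

It follows that $\frac1{12}(\delta_{x_0}+4\delta_{x_0+3})$ is a profile of mass $M_0=5/12$. By Lemma \ref{lem:game}(ii) it is the only one.

\begin{lem}\label{lem:three}
If $M>M_0$ is close enough to $M_0$, then $(H_0,M)$ is of type $3$.
\end{lem}

\begin{proof}
Let $\nu$ be a profile of mass $M$, and let $J=J_\nu$. By Lemma \ref{lem:game}(iii), $J$ has exactly one zero $z_1$ near $x_0+3$. This zero is nondegenerate and carries a mass $a$ close to $1/3$. All other zeros are near $x_0$, and they carry a total mass $b$ close to $1/12$.

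In a fixed neighborhood of $x_0$ we have $J'''=6a-14b>0$ for $z<z_1-3$, and $J'''=a-14b<0$ for $z>z_1-3$. So $J''$ is strictly increasing and then strictly decreasing there. By Rolle's theorem, $J$ has at most two distinct zeros near $x_0$. If it has two, then $J''$ vanishes twice strictly between them, and is therefore negative at both.

It remains to exclude that the mass $b$ sits at a single point $z_1-d$. In that case \eqref{eq:two} holds with $d$ close to $3$. The value $3$ is a simple root of the last equation of \eqref{eq:two}, since $H_0'(0)-H_0'(3)+3H_0''(3)=6\ne0$. Hence $d=3$ and $a-b=1/4$. But then $a=(M+1/4)/2>1/3$, and $J''(z_1-3)=6a-2>0$. This is impossible at a maximum.
\end{proof}

\subsection{The proof of Theorem \ref{thm:counter}}

\emph{Step 1: approximating kernels.} For small $h>0$, let $p_h=\frac14\delta_{-h/2}+\frac12\delta_0+\frac14\delta_{h/2}$. We claim that there are continuous even functions $k_h$ such that
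\begin{enumerate}
\item[(a)] $k_h=-14$ on $[0,\frac12]$, $k_h<0$ on $[0,1)$, and $k_h>0$ on $(1,\infty)$;
\item[(b)] $k_h<\frac72$ on $[\frac52,3-h)$, $k_h=\frac72$ on $[3-h,3+h]$, and $k_h>\frac72$ on $(3+h,\frac72]$;
\item[(c)] $\int e^{|z|}|k_h-k_0|\,dz\to0$ as $h\to0$;
\item[(d)] $\int_0^\infty k_h=0$, and $j(3)=j'(3)=0$ for $p=p_h$.
\end{enumerate}
We obtain (a)--(c) by smoothing the jumps of $k_0$ and adding a small positive tail, without modifying $k_0$ on $I_1=(\frac54,\frac74)$ or on $I_2=(3.6,3.9)$. The three quantities in (d) are linear in $k$, the last two being integrals of $j'''$ over $[0,3]$. They vanish for $(k_0,\delta_0)$, so they tend to $0$ as $h\to0$.

We cancel them by adding three fixed continuous functions, extended evenly, with small coefficients. When $p=\delta_0$, a function $\varphi$ supported in $I_1$ changes $j'(3)$ and $2j(3)$ by
\[
\int\varphi(s)\big((3-s)^i+4s^i\big)\,ds,\qquad i=1,2.
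\]
These two functionals are linearly independent. A function supported in $I_2$ changes only $\int_0^\infty k$. So two functions supported in $I_1$ and one supported in $I_2$ give a $3\times3$ system that is uniformly invertible for small $h$. Its solution tends to $0$, so (a)--(c) are preserved. This proves the claim, and $H_h:=H_{k_h}$ is admissible.

\emph{Step 2: a continuum of profiles.} Let $\mathcal P_h$ be the set of symmetric probability measures on $[-h,h]$ with variance $h^2/8$. It contains $p_h$. The kernel $H_h$ is a cubic polynomial on $[-\frac12,\frac12]$ and on $[3-h,3+h]$. Hence $f(0)$, $f'(0)$, $f''(0)$, $f(3)$ and $f'(3)$ are the same for all $p\in\mathcal P_h$. So $\lambda$ and $x$ do not depend on $p$, and $j(3)=j'(3)=0$ for all such $p$.

For $|r|\le\frac14$ we have $j'''(r)=4k_h(3-r)-14$. By (b), $j=0$ on $[-h,h]$ and $j<0$ for $h<|r|\le\frac14$. As $h\to0$, the function $f$ converges in the uniform $C^2$ norm to the one associated with $(k_0,\delta_0)$, uniformly in $p$. Since $j_0<0$ outside $\{0,3\}$ and $j_0''(3)<0$, we get, for small $h$,
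\[
j<0\quad\text{outside }[-h,h]\cup\{3\},\qquad j''(3)<0 .
\]
Thus all the measures $\nu[k_h,p]$ with $p\in\mathcal P_h$ are profiles. They have the same mass $M_h$, and $M_h\to M_0$. The set $\mathcal P_h$ contains the uniform law on an interval, and measures with any number $\ge2$ of equally spaced atoms. This proves the first statement of the theorem.

\emph{Step 3: selecting four atoms.} Fix $M''>M_0$ as in Lemma \ref{lem:three}. Then fix $h$ so small that $M':=M_h<M''$ and that $(H_h,M'')$ is of type $3$. Let $\nu=\nu[k_h,p_h]$.

Choose a smooth odd function $\phi$, supported in $\{\frac52\le|z|\le\frac72\}$ and nonnegative on $(0,\infty)$. We require that its only zeros in $[3-h,3+h]$ be $3$ and $3\pm h/2$, with $\phi''>0$ at these points. For small $\gamma>0$, the kernel $\tilde H=H_h+\gamma\phi$ is admissible and $(\tilde H,M'')$ is of type $3$.

Replacing $H_h$ by $\tilde H$ adds $\gamma\lambda\big(\phi*p_h(r)+4\phi(r-3)\big)$ to $J_\nu(x+r)$. This term equals $-4\gamma\lambda\phi(3-r)$ for $|r|\le\frac14$, and it vanishes with its derivative at $r=3$. So for small $\gamma$, $\nu$ is a profile for $\tilde H$, and the zeros of $J_\nu$ are exactly its four atoms, all nondegenerate.

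We check that $\nu$ is the only profile of mass $M'$ for $\tilde H$. By Lemma \ref{lem:game}(ii), another one would differ from $\nu$ by masses $\eta_1,\eta_2,\eta_3$ at the points $x+r_i$, where $r_i\in\{0,\pm h/2\}$, and by $\eta_4=-(\eta_1+\eta_2+\eta_3)$ at $x+3$. At the mutual distances of these points we have $\tilde H'=H_h'$. So, by the same lemma, the quadratic polynomial
\[
r\in[-h,h]\ \mapsto\ \eta_4H_h'(3-r)+\sum_{i=1}^3\eta_i\big(H_h'(0)-7(r-r_i)^2\big)
\]
vanishes at the three $r_i$, hence identically. Its leading coefficient is $(\frac74+7)\eta_4$, so $\eta_4=0$. The other coefficients give $\sum\eta_ir_i=\sum\eta_ir_i^2=0$, and so all the $\eta_i$ vanish. Therefore $(\tilde H,M')$ is of type $4$.

\emph{Step 4: an analytic kernel.} Let $H$ be the convolution of $\tilde H$ with a centered Gaussian density of small variance. Then $H$ is entire and close to $\tilde H$ in $\mathcal H$. So $(H,M')$ is of type $4$ and $(H,M'')$ is of type $3$.

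Up to a positive factor, $H'''$ is the two-sided Laplace transform of a function with two changes of sign. By Laguerre's rule it has at most two zeros. It is even and $\int_0^\infty H'''=0$, so it has exactly one positive zero and changes sign there. It is positive beyond this zero, because $H'$ is positive and tends to $0$. Hence $H$ is admissible, which proves the second statement. \qed

\section{The vanishing diffusion limit}\label{sec:steady}

We prove Theorem \ref{thm:steady}. As in \cite{DB}, we normalize the mass and look for a fixed point among principal eigenfunctions. For a probability measure $p$, put $V_p=1-gz^2+\tau H*p$, and consider the problem
\begin{equation}\label{eq:norm}
-\e^2p''=(V_p-\rho)\,p,\qquad p>0,\qquad\int_\R p\,dz=1,\qquad\rho\in\R .
\end{equation}
The solutions of \eqref{eq:main} are the functions $\rho p$, where $(p,\rho)$ solves \eqref{eq:norm} and $\rho>0$. It suffices to show that \eqref{eq:norm} always has a solution, and that every family of solutions satisfies $2\mu p_\e\rightharpoonup\nu_\mu$ and $\rho_\e\to1-\tau/\tau_\mu$.

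\emph{Existence.} The set $\mathcal K$ of $\tau$-Lipschitz functions $\Phi:\R\to[-\tau,\tau]$ is convex, and it is compact for locally uniform convergence. For $\Phi\in\mathcal K$, let $p_\Phi$ be the positive principal eigenfunction of $-\e^2\partial_z^2+gz^2-\Phi$, with integral $1$. The principal eigenvalues are simple and uniformly bounded, and by comparison the functions $p_\Phi$ obey a common exponential bound. So $\Phi\mapsto p_\Phi$ is continuous into $L^1$. The map $\Phi\mapsto\tau H*p_\Phi$ thus sends $\mathcal K$ continuously into itself. The Schauder--Tychonoff theorem provides a fixed point, which gives a solution of \eqref{eq:norm}.

\emph{Convergence.} A solution $p$ of \eqref{eq:norm} is integrable and convex for large $|z|$, so it tends to $0$. By comparison it decays exponentially. Being positive, it is the principal eigenfunction, and
\[
\rho=\sup_{\|u\|_2=1}\int\big(V_pu^2-\e^2u'^2\big)\,dz .
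\]
Take for $u^2$ the Gaussian density of variance $\e$ centered at a maximum point of $V_p$. As $V_p''$ is bounded independently of $p$, we get $\rho\ge\max V_p-C\e$. On the other hand, integrating \eqref{eq:norm} gives $\rho=\int V_p\,p\,dz=1-g\int z^2p\,dz$. Therefore
\[
0\le\max V_p-\rho=\int(\max V_p-V_p)\,p\,dz\le C\e,\qquad g\int z^2p\,dz\le\tau+C\e,
\]
where the last inequality uses $\max V_p\ge V_p(0)\ge1-\tau$.

Any family $(p_\e)$ is thus tight. If $p$ is a weak limit point, then along the corresponding sequence $V_{p_\e}\to V_p$ locally uniformly, and $\rho_\e\to\max V_p$. By Fatou's lemma, $p$ is supported on the maximum points of $V_p=1+g\big(H*(2\mu p)-z^2\big)$. Hence $2\mu p$ is a profile, so it equals $\nu_\mu$, and $\max V_p=1-gc_{\nu_\mu}=1-\tau/\tau_\mu$. Since the limit point is unique, the whole family converges. \qed

\end{document}
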